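\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Reduction}[Theorem]{Reduction Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newenvironment{romanlist}{\begin{enumerate}[\normalfont (i)]}{\end{enumerate}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Fm}{\mathsf{Fm}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\tr}{\mathsf{tr}}
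\newcommand{\A}{\boldsymbol{A}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant

\begin{document}

\title[Locally finite fragments and Sahlqvist logics]{Locally finite fragments of intuitionistic logic and the decidability of Sahlqvist logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the locally finite fragments of intuitionistic logic that are generated by conjunction, implication, and finitely many connectives defined by arbitrary formulas. The criterion is decidable. When the connectives are closed under subformulas, it holds exactly when every intermediate logic axiomatized in the fragment has the finite model property. This determines how far the theorems of Diego and McKay can be extended. As an application, every intermediate logic axiomatized by finitely many Sahlqvist formulas, in the sense of Fornasiere and Moraschini, has the finite model property and is decidable.
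\end{abstract}

\maketitle

\section{Introduction}

A modal logic axiomatized by Sahlqvist formulas is complete for an elementary class of frames \cite{Sa75}. It need not be complete for its finite frames, and there are finitely axiomatized Sahlqvist extensions of $\mathsf{S4}$ that are undecidable \cite{CZ95}. Fornasiere and Moraschini \cite{FM} developed Sahlqvist theory for fragments of the intuitionistic propositional calculus $\IPC$ and transferred it to protoalgebraic deductive systems. Their proof depends on the local finiteness of several of these fragments. This suggests two questions. Which fragments of $\IPC$ are locally finite? And are intuitionistic Sahlqvist logics decidable? In this paper, we answer the first question for all the finitely generated fragments that contain conjunction and implication, and we deduce a positive answer to the second.

Any set $C$ of formulas can be regarded as a set of connectives and, as such, it generates a fragment $\Fm(C)$ of $\IPC$. We call $C$ \emph{locally finite} when, for each $n$, this fragment has only finitely many nonequivalent formulas in $n$ variables. The full language is not locally finite \cite{Ni60}. Diego proved that it becomes so when disjunction is removed \cite{Di66}, and McKay inferred that all the logics axiomatized without disjunction have the finite model property \cite{Mc68}. Among the later general results on the finite model property are those on axioms whose variables occur only under negation \cite{Mc71}, on axioms in one variable \cite{So77}, and on special canonical formulas \cite{Za97}; see \cite[Ch.\ 11]{CZ97} for an account. Locally finite reducts also underlie the algebraic theory of canonical formulas \cite{BB17}, and Diego's theorem has been extended to implicative semilattices with a nucleus \cite{Nuc21}. To our knowledge, however, no necessary and sufficient condition was known for the fragments that lie between Diego's and the whole of $\IPC$.

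Our condition is based on the following operation. Given a prime theory $T$ and a formula $\varphi\in T$, let $\varphi^T$ be the result of replacing with $0$ the maximal subformulas of $\varphi$ that do not belong to $T$. We call $\varphi^T$ a \emph{shadow} of $\varphi$. A formula has finitely many shadows, they can be computed, and each of them is equivalent to a formula without $0$ and negation. Our first result applies to arbitrary connectives (Theorem \ref{Thm:reduction}).

\begin{Main}\label{Main1}
A finite set of formulas is locally finite iff so is the set of their shadows.
\end{Main}

For instance, a finite and locally finite set of connectives remains locally finite when we add to it any finite number of unary connectives.

We say that a formula is \emph{tame} when each of its shadows is equivalent to a conjunction of formulas of the form $\chi\to x$, where $x$ is a variable. The formulas in one variable are tame, and so are $x\lor\lnot y$ and all the formulas without strictly positive occurrences of variables. On the other hand, $x\lor y$ is not. Our main result is the following (Theorems \ref{Thm:classification} and \ref{Thm:McKay} and Corollary \ref{Cor:pspace}).

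\begin{Main}\label{Main2}
The following conditions are equivalent for a finite set $C$ of formulas containing $x\land y$ and $x\to y$:
\begin{romanlist}
\item $C$ is locally finite;
\item every member of $C$ is tame.
\end{romanlist}
Deciding whether they hold is a \textup{PSPACE}-complete problem. If $C$ is closed under subformulas, they are also equivalent to:
\begin{romanlist}\setcounter{enumi}{2}
\item every logic axiomatized over $\IPC$ by a subset of $\Fm(C)$ has the finite model property.
\end{romanlist}
\end{Main}

To obtain the finite model property for a finitely axiomatized logic, it suffices that the disjunctions occurring negatively in its axioms be tame (Corollary \ref{Cor:tame-fmp}). After a simple normalization, this is the case for the Sahlqvist formulas of \cite{FM}. We obtain the following (Theorem \ref{Thm:Sahlqvist}).

\begin{Main}\label{Main3}
Every logic axiomatized over $\IPC$ by finitely many Sahlqvist formulas has the finite model property and is decidable.
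\end{Main}

Consequently, entailment between the Sahlqvist metarules of protoalgebraic logics is decidable and can be tested on finite posets (Corollary \ref{Cor:metarules}). There are also wider notions of a Sahlqvist formula, in which each variable is allowed its own polarity \cite{CPZ19}. We show that mixing the two polarities can destroy the finite model property (Theorem \ref{Thm:mixed}).

The main difficulty in proving local finiteness is that the new connectives can be nested with implication without bound, so that Diego's theorem cannot simply be applied finitely many times. Instead, we start from an infinite finitely generated algebra and pass to an infinite quotient all of whose proper quotients are finite, as is done with just infinite groups. We show that, in this quotient, every connective either takes one of finitely many values or agrees with one of its shadows. This also gives a new proof of Diego's theorem. For the converse, we turn a single finite counterexample to tameness into an infinite poset that is generated level by level.

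Some ingredients have precedents. When $T$ is a complete classical theory, $\varphi^T$ is the reduct used by Ferraris in answer set programming \cite{Fe05}. The passage from local finiteness to the finite model property follows McKay \cite{Mc68}. Our computations with maximal points are a form of K\"ohler's duality \cite{Ko81}, and the diagram formula in Section \ref{Sec:fmp} is a cofinal subframe formula in the sense of Zakharyaschev (see \cite[Ch.\ 9]{CZ97}). Sobolev \cite{So77} derives his theorem on axioms in one variable from a more general sufficient condition, which we have not compared with that of Corollary \ref{Cor:tame-fmp}. Lastly, for fragments that lack $\land$ or $\to$, Theorem \ref{Main1} reduces the classification problem to connectives without negation, but we do not solve it.

\section{Fragments and shadows}

Formulas are built from variables and the constants $0,1$ using $\land,\lor,\to$, with $\lnot\varphi\coloneqq\varphi\to 0$. We write $\varphi\equiv\psi$ when $\varphi\leftrightarrow\psi$ is a theorem of $\IPC$. An occurrence of a subformula is \emph{positive} (resp.\ \emph{negative}) if it lies in an even (resp.\ odd) number of antecedents of implications. The logic axiomatized over $\IPC$ by a set $\Gamma$ is denoted by $\IPC+\Gamma$. It has the \emph{finite model property} if each of its nontheorems fails in a finite Heyting algebra validating $\Gamma$. If, in addition, $\Gamma$ is finite, the logic is decidable by Harrop's theorem.

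We denote the Heyting algebra of upsets of a poset $X$ by $\Up(X)$. A \emph{model} is a poset $X$ with a valuation in $\Up(X)$, and it is \emph{rooted} if $X$ has a least element. We recall that $\IPC$ is complete for finite rooted models and that truth is preserved when a valuation is pulled back along a p-morphism. Every Heyting algebra embeds into some $\Up(X)$, and every finite one has this form. All these facts can be found in \cite{CZ97}. We write $X\oplus M$ for the poset obtained by placing all the points of $X$ below all those of $M$.

\begin{Definition}
Let $C$ be a set of formulas.
\begin{romanlist}
\item The \emph{fragment} $\Fm(C)$ is the least set of formulas that contains the variables, $0$, and $1$, and contains $c(\varphi_1,\dots,\varphi_m)$ whenever $c(x_1,\dots,x_m)\in C$ and $\varphi_1,\dots,\varphi_m\in\Fm(C)$.
\item A \emph{$C$-subreduct} of a Heyting algebra is a subset that contains $0,1$ and is closed under the term functions of the members of $C$.
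\item The set $C$ is \emph{locally finite} if every finitely generated $C$-subreduct of a Heyting algebra is finite.
\end{romanlist}
\end{Definition}

By considering free Heyting algebras, one sees that this agrees with the definition in the introduction. The presence of $0$ and $1$ does not affect local finiteness, as they can be counted among the generators.

\begin{Lemma}\label{Lem:presentation}
Let $C$ be finite and suppose that a finite tuple $\vec a$ generates a finite $C$-subreduct. Then there is a conjunction $\varepsilon(\vec x)$ of equivalences between members of $\Fm(C)$ such that $\varepsilon(\vec a)=1$ and, in every Heyting algebra, each tuple $\vec b$ with $\varepsilon(\vec b)=1$ generates a finite $C$-subreduct.
\end{Lemma}

\begin{proof}
Choose a finite set $\Theta\subseteq\Fm(C)$ of formulas in $\vec x$ that contains these variables and $0,1$, and whose values at $\vec a$ exhaust the subreduct. Let $\varepsilon$ be the conjunction of the formulas $c(\theta_1,\dots,\theta_m)\leftrightarrow\theta$, with $c\in C$ and $\theta,\theta_1,\dots,\theta_m\in\Theta$, whose value at $\vec a$ is $1$. If $\varepsilon(\vec b)=1$, the values of $\Theta$ at $\vec b$ form a $C$-subreduct.
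\end{proof}

A \emph{prime theory} is a consistent set $T$ of formulas that is closed under consequence in $\IPC$ and contains one of the disjuncts of each of its disjunctions. The formulas true at a point of a model form a prime theory.

\begin{Definition}
Let $T$ be a prime theory. If $\varphi\notin T$, we set $\varphi^T\coloneqq 0$. If $\varphi\in T$, we set $\varphi^T\coloneqq\varphi$ when $\varphi$ is a variable or $1$, and
\[
\varphi^T\coloneqq\psi^T\ast\chi^T\quad\text{when }\varphi=\psi\ast\chi\text{ with }\ast\in\{\land,\lor,\to\}.
\]
The \emph{shadows} of $\varphi$ are the formulas $\varphi^T$ with $\varphi\in T$. The set of shadows of the members of $C$ is denoted by $\sh(C)$.
\end{Definition}

\begin{Lemma}\label{Lem:shadows}
The following conditions hold for every formula $\varphi$:
\begin{romanlist}
\item $\varphi$ has finitely many shadows, and each has the form $\varphi^T$ where $T$ is the theory of the root of a finite model;
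\item every shadow of $\varphi$ is equivalent to a formula without $0$ in the variables of $\varphi$.
\end{romanlist}
\end{Lemma}

\begin{proof}
(i): Let $\Sigma$ be the set of subformulas of $\varphi$. The formula $\varphi^T$ depends only on $\Delta\coloneqq T\cap\Sigma$. As $T$ is prime,
\begin{equation}\label{Eq:trace}
\textstyle\bigwedge\Delta\to\bigvee(\Sigma\sm\Delta)
\end{equation}
is not a theorem. Whenever this formula is not a theorem, there is a finite model whose root satisfies $\Delta$ and refutes every member of $\Sigma\sm\Delta$.

(ii): We use induction on $\varphi\in T$. A conjunction in $T$ has both its conjuncts in $T$. A disjunction in $T$ has a disjunct in $T$, and a disjunct outside $T$ can be dropped from the shadow. Lastly, let $\psi\to\chi\in T$. Then either $\psi,\chi\in T$, or $\psi\notin T$ and $(\psi\to\chi)^T\equiv 1$.
\end{proof}

The next two lemmas give the meaning of shadows in models and in algebras.

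\begin{Lemma}\label{Lem:sum}
Let $T$ be the theory of the root of a model $M$, and let $X$ be a model in which the variables outside $T$ are false everywhere. A formula $\varphi$ is true at a point $w\in X$ in the model $X\oplus M$ iff $\varphi^T$ is true at $w$ in the model $X$.
\end{Lemma}

\begin{proof}
We use induction on $\varphi$. If $\varphi\notin T$, it fails at the root of $M$ and hence at $w$, while $\varphi^T=0$. If $\varphi\in T$, the only case that is not immediate is $\varphi=\psi\to\chi$. As $\varphi$ holds throughout $M$, it holds at $w$ iff every point of $X$ above $w$ that satisfies $\psi$ also satisfies $\chi$. Now apply the inductive hypothesis.
\end{proof}

\begin{Lemma}\label{Lem:gap}
Let $\vec a$ and $e<e'$ be elements of a Heyting algebra such that, for every subformula $\psi$ of $\varphi$, either $\psi(\vec a)\leq e$ or $\psi(\vec a)\geq e'$. If $\varphi(\vec a)\geq e'$, then $\varphi(\vec a)=\varphi^T(\vec a)$ for some shadow $\varphi^T$ of $\varphi$.
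\end{Lemma}

\begin{proof}
Take a prime filter that contains $e'$ and omits $e$. Extend $\vec a$ to an assignment of all the variables, and let $T$ be the prime theory of the formulas whose values lie in this filter. For a subformula $\psi$ of $\varphi$, we have $\psi(\vec a)\geq e'$ if $\psi\in T$, and $\psi(\vec a)\leq e$ otherwise. In particular, $\varphi\in T$.

We show by induction that $\psi(\vec a)=\psi^T(\vec a)$ for every subformula $\psi\in T$. This is clear when $\psi$ is atomic or both its immediate subformulas are in $T$. Two cases remain. If $\psi=\psi_1\lor\psi_2$ with, say, $\psi_1\in T$ and $\psi_2\notin T$, then $\psi_2(\vec a)\leq\psi_1(\vec a)$, so both sides equal $\psi_1(\vec a)$. If $\psi=\psi_1\to\psi_2$ with $\psi_1\notin T$, then $\psi_1(\vec a)\leq\psi(\vec a)=\psi_1(\vec a)\to\psi_2(\vec a)$. Hence $\psi_1(\vec a)\leq\psi_2(\vec a)$ and both sides equal $1$.
\end{proof}

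\begin{Example}\label{Exa:shadows}
By Lemma \ref{Lem:shadows}(ii), every shadow of a formula in one variable $x$ is equivalent to $x$ or to $1$.

A formula is \emph{headless} if it is obtained from $0$ and $1$ using $\land$, $\lor$, and the operations $\eta\mapsto(\chi\to\eta)$, where $\chi$ is arbitrary. This means that every occurrence of a variable lies in some antecedent. Every shadow of a headless formula is equivalent to $1$. This follows by induction, with the same case distinction as in the proof of Lemma \ref{Lem:shadows}(ii). \qed
\end{Example}

\section{The Reduction Theorem}

This section is devoted to the following result.

\begin{Reduction}\label{Thm:reduction}
A finite set $C$ of formulas is locally finite iff so is $\sh(C)$.
\end{Reduction}

The main step is a description of the minimal counterexamples to local finiteness.

\begin{Proposition}\label{Prop:scales}
Let $C$ be finite and not locally finite. Then there are a Heyting algebra $\A$, an infinite $C$-subreduct $S$ of $\A$, and a finite set $G$ of generators of $S$ with $0\in G$, such that:
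\begin{romanlist}
\item for every $a<1$ in $\A$, the set $\{s\land a:s\in S\}$ is finite;
\item the set $A\sm\{1\}$ is closed under binary joins and has no maximal element;
\item for every formula $\psi$ and $a<1$, there is $b<1$ such that each tuple $\vec s$ from $S$ satisfies $\psi(\vec s)\geq a$ or $\psi(\vec s)\leq b$;
\item for every $c\in C$ and tuple $\vec s$ from $S$, either $c(\vec s)\in G$ or $c(\vec s)=c^T(\vec s)$ for some shadow $c^T$ of $c$.
\end{romanlist}
\end{Proposition}

\begin{proof}
Let $\vec g$ be a finite tuple that generates an infinite $C$-subreduct of some Heyting algebra. Consider the filters $F$ of this algebra for which $\vec g/F$ still generates an infinite $C$-subreduct. They are closed under unions of nonempty chains. For if the union $F$ of such a chain lacked this property, Lemma \ref{Lem:presentation}, applied to $\vec g/F$, would give a formula $\varepsilon$ with $\varepsilon(\vec g)\in F$. Then $\varepsilon(\vec g)$ would belong to a member of the chain, which would lack the property too. By Zorn's Lemma, there is a maximal such filter $F$. Let $\A$ be the quotient by $F$, and $S$ the $C$-subreduct generated by $\vec g/F$.

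(i): By maximality, the image of $S$ in $\A/\ua a$ is finite. Two elements $s,s'$ have the same image iff $s\land a=s'\land a$.

(ii): If $a,b<1$ and $a\lor b=1$, every $s\in S$ equals $(s\land a)\lor(s\land b)$, so $S$ is finite by (i). This proves the first assertion. Consequently, a maximal element $a$ of $A\sm\{1\}$ would be its maximum. Then $S\subseteq\{s\land a:s\in S\}\cup\{1\}$ would be finite.

(iii): The element $a\to\psi(s_1,\dots,s_m)$ depends only on $s_1\land a,\dots,s_m\land a$. By (i), it takes finitely many values as $\vec s$ ranges over $S$. Let $b$ be the join of those different from $1$, so that $b<1$ by (ii). If $a\nleq\psi(\vec s)$, then $\psi(\vec s)\leq a\to\psi(\vec s)\leq b$.

(iv): Let $\Sigma$ be the set of subformulas of the members of $C$, and $k\coloneqq|\Sigma|$. By (ii) and (iii), there is a chain
\[
e_0<e_1<\dots<e_{2k+1}<1
\]
such that for all $i\leq 2k$, $\psi\in\Sigma$, and $\vec s$ from $S$,
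\begin{equation}\label{Eq:scales}
\psi(\vec s)\geq e_i\quad\text{or}\quad\psi(\vec s)\leq e_{i+1}.
\end{equation}
Let $G$ consist of the generators $\vec g/F$ and the elements of $S$ below $e_{2k+1}$. This set is finite by (i).

Fix $c\in C$ and $\vec s$. Say that a subformula $\psi$ of $c$ \emph{spoils} an index $i\leq 2k$ if neither $\psi(\vec s)\leq e_i$ nor $\psi(\vec s)\geq e_{i+1}$. If $\psi$ spoils $i$ and $i+2\leq j\leq 2k$, then (\ref{Eq:scales}) gives $\psi(\vec s)\leq e_{i+2}\leq e_j$, so $\psi$ does not spoil $j$. Thus each subformula spoils at most two indices, and one of the $2k+1$ indices, say $i$, is not spoiled at all. If $c(\vec s)\leq e_i$, then $c(\vec s)\in G$. Otherwise, Lemma \ref{Lem:gap} applies with $e\coloneqq e_i$ and $e'\coloneqq e_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:reduction}]
Suppose that $C$ is not locally finite, and take $\A,S,G$ as in Proposition \ref{Prop:scales}. Let $S'$ be the $\sh(C)$-subreduct of $\A$ generated by $G$. By Condition (iv), the set $S\cap S'$ is a $C$-subreduct containing $G$. Hence $S\subseteq S'$, and $\sh(C)$ is not locally finite.

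Conversely, suppose that a finite $G\subseteq\Up(X)$ generates an infinite $\sh(C)$-subreduct. By Lemma \ref{Lem:shadows}(i), all the shadows of the members of $C$ arise from finitely many finite rooted models. We may assume that these are based on the same poset $M$, because their valuations can be pulled back to the product of their posets. Let $S$ be the $C$-subreduct of $\Up(X\oplus M)$ generated by the finite set $\{U\cup M:U\in G\}\cup\Up(M)$, and put
\[
S'\coloneqq\{U\in\Up(X):U\cup M\in S\}.
\]
This set contains $G$, $\emptyset$, and $X$. To see that it is closed under a shadow $c^T$, consider $U_1,\dots,U_m\in S'$. Assign to each variable $x_i\in T$ of $c$ the value $U_i\cup M$, and to each other variable its value in the model on $M$ whose root has theory $T$. All these values belong to $S$. By Lemma \ref{Lem:sum}, the resulting value of $c$ is $c^T(U_1,\dots,U_m)\cup M$, whence $c^T(U_1,\dots,U_m)\in S'$. It follows that $S'$ is infinite, and so is $S$.
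\end{proof}

\begin{Corollary}\label{Cor:adding}
Let $C$ be finite and locally finite, and let $D$ be a finite set of formulas each of whose shadows is equivalent to a variable or to $1$. Then $C\cup D$ is locally finite. In particular, this holds when every member of $D$ is headless or has only one variable.
\end{Corollary}

\begin{proof}
The sets $\sh(C\cup D)$ and $\sh(C)$ have the same subreducts, so we can apply the Reduction Theorem twice. The last part follows from Example \ref{Exa:shadows}.
\end{proof}

Taking $D=\{\lnot x\}$, we recover the local finiteness of pseudocomplemented semilattices and of pseudocomplemented distributive lattices, both of which are used in \cite{FM}.

\section{Fragments with conjunction and implication}\label{Sec:classification}

\begin{Definition}
A formula is \emph{anchored} if it is equivalent to a possibly empty conjunction of formulas $\chi\to x$, where $x$ is a variable. It is \emph{tame} if all its shadows are anchored.
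\end{Definition}

A formula $\theta(x_1,\dots,x_m)$ is anchored iff
\begin{equation}\label{Eq:anchored}
\bigwedge_{i\leq m}((\theta\to x_i)\to x_i)\to\theta
\end{equation}
is a theorem. Indeed, the converse of (\ref{Eq:anchored}) is always a theorem, so this condition is sufficient. For necessity, let $\theta\equiv\bigwedge_j(\chi_j\to y_j)$. By substituting $1$ for all other variables, we may assume that each $y_j$ is one of the $x_i$. Then $\chi_j$ entails $\theta\to y_j$, whence $(\theta\to y_j)\to y_j$ entails $\chi_j\to y_j$.

\begin{Example}\label{Exa:tame}
By Example \ref{Exa:shadows}, headless formulas and formulas in one variable are tame. If $\varphi,\varphi'$ are tame, $\eta$ is headless, and $\chi$ is arbitrary, then
\[
\varphi\land\varphi',\qquad\chi\to\varphi,\qquad\varphi\lor\eta
\]
are tame. For the second formula, each shadow is equivalent to $1$ or to $\chi^T\to\varphi^T$ with $\varphi\in T$, and an implication with an anchored consequent is anchored. For the third, each shadow is equivalent to $1$ or to a shadow of $\varphi$.

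The formula $x\lor y$ is not tame. It is one of its own shadows, and (\ref{Eq:anchored}) fails at the root of the three-element model whose two maximal points satisfy, respectively, only $x$ and only $y$. \qed
\end{Example}

Our goal in this section is the following classification.

\begin{Theorem}\label{Thm:classification}
A finite set of formulas containing $x\land y$ and $x\to y$ is locally finite iff all its members are tame.
\end{Theorem}

\begin{proof}[Proof of sufficiency]
Suppose that such a set $C$ consists of tame formulas and is not locally finite. Take $\A,S,G$ as in Proposition \ref{Prop:scales}, to which the conditions below refer. Let $J\subseteq S$ be the set of finite meets of elements $s\to g$ with $s\in S$ and $g\in G$. Then $J$ contains $G\cup\{1\}$ and is closed under meets, and $s\to j\in J$ whenever $s\in S$ and $j\in J$.

Consider $c\in C$ and $\vec s=\langle s_1,\dots,s_m\rangle$ from $J$. By Condition (iv) and the tameness of $c$, either $c(\vec s)\in G$ or
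\[
c(\vec s)=\bigwedge_{i\leq m}((c(\vec s)\to s_i)\to s_i).
\]
In both cases, $c(\vec s)\in J$. Since $G$ generates $S$, we obtain $J=S$.

Now let $g\in G\sm\{1\}$. By Condition (ii), there is $a$ with $g<a<1$. By Condition (iii) for a variable and Condition (i), all but finitely many $s\in S$ satisfy $s\geq a$, and for these we have $s\to g\leq a\to g<1$. As $G$ is finite, Condition (ii) yields a single $b<1$ such that each $s\to g$, with $s\in S$ and $g\in G$, is either $1$ or below $b$. The same is then true of every element of $J=S$. By Condition (i), the set $S$ is finite, a contradiction.
\end{proof}

The proof of necessity requires some preparation. Let $X$ be a poset without infinite ascending chains. The \emph{witnesses} of an upset $U$ are the maximal points of $X\sm U$. We denote their set by $\wit(U)$, so that $U=X\sm\da\wit(U)$. For $x\in X$, let $x^\circ\coloneqq X\sm\da x$ be the upset whose only witness is $x$. For all upsets $U$ and $V$,
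\begin{equation}\label{Eq:wit}
\wit(U\to V)=\wit(V)\cap U\quad\text{and}\quad\wit((U\to V)\to V)=\wit(V)\sm U.
\end{equation}
The first equality holds because the complement of $U\to V$ is $\da(U\sm V)$. The second follows from it, since a witness of $V$ lies in $U\to V$ iff it does not lie in $U$.

\begin{Lemma}\label{Lem:pattern}
If $\varphi$ is not tame, there is a finite model $N=\{z\}\oplus P\oplus M$ such that:
\begin{romanlist}
\item $z$ is the only point at which $\varphi$ fails;
\item every variable of $\varphi$ that holds throughout $N\sm\{z\}$ holds at $z$;
\item $M$ has a root $t$, while $P$ is nonempty and has no least element.
\end{romanlist}
\end{Lemma}

\begin{proof}
Let $\theta=\varphi^T$ be a shadow that is not anchored, where $T$ is the theory of the root $t$ of a finite model $M$. Let $x_1,\dots,x_m$ be the variables of $\varphi$ that belong to $T$. As (\ref{Eq:anchored}) is not a theorem, some finite model has a witness $z$ of $\theta$ that satisfies each $(\theta\to x_i)\to x_i$. By (\ref{Eq:wit}), the point $z$ is not a witness of any $x_i$. Restrict this model to $\ua z=\{z\}\oplus P$, make all other variables false in it, and place it below $M$.

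Condition (i) follows from Lemma \ref{Lem:sum} and $\varphi\in T$. Condition (ii) holds for $x_1,\dots,x_m$ by the choice of $z$, and for the other variables of $\varphi$ because they fail at $t$. Lastly, suppose that $N\sm\{z\}$ has a least element $u$. By (ii), the points $z$ and $u$ agree on the variables of $\varphi$. Since identifying them is a p-morphism, they also agree on $\varphi$, against (i). This proves (iii).
\end{proof}

Fix a formula $\varphi(x_1,\dots,x_m)$ that is not tame, together with such a model $N$. Let $Q$ be a set disjoint from $P$ and of the same size, and put $I\coloneqq P\cup Q$. Since $2|P|\leq 2^{|P|}$, we can choose pairwise distinct sets $Q_k\subseteq Q$ for $k\in I$. For $k\in I$ and $u\in P$, let
\[
\tau(k,u)\coloneqq\{v\in P:u\leq v\}\cup Q_k.
\]
The map $\tau$ is injective. Its values are nonempty, and they are proper subsets of $I$ because $P$ has no least element.

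The \emph{tower} of $\varphi$ is the poset $X\coloneqq(\mathbb{N}\times I\times P)\oplus M$, where $\langle n,k,u\rangle\leq\langle n',k',u'\rangle$ iff one of the following holds:
\[
n=n',\ k=k',\text{ and }u\leq u';\qquad n=n'+1\text{ and }k'\in\tau(k,u);\qquad n\geq n'+2.
\]
This relation is transitive because $u\leq u'$ implies $\tau(k,u')\subseteq\tau(k,u)$. All principal upsets of $X$ are finite. We call $X_n\coloneqq\{n\}\times I\times P$ the $n$-th \emph{level}, and the sets $\{n\}\times\{k\}\times P$ its \emph{blocks}. Lastly, let $B$ be the finite upset $M\cup X_0$.

\begin{Proposition}\label{Prop:tower}
The $\{x\land y,x\to y,\varphi\}$-subreduct $S$ of $\Up(X)$ generated by $\{b^\circ:b\in B\}$ is infinite.
\end{Proposition}

\begin{proof}
We show by induction on the level that $q^\circ\in S$ for every $q\in X$. Assume this for the points of $X_n$, and let $q=\langle n+1,k,u\rangle$.

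\begin{Claim}
The point $q$ is a witness of some member of $S$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Consider the block $K\coloneqq\{n\}\times\{u\}\times P$. It lies above $q$, because $u\in\tau(k,u)$. Moreover, $q$ is the only point of $\ua q\sm K$ that lies below a point of $K$, because $u\notin\tau(k,u')$ for $u'>u$. Consequently, we obtain a surjective p-morphism $f\colon\ua q\to N$ by sending $q$ to $z$, each $\langle n,u,v\rangle\in K$ to $v$, each point of $M$ to itself, and all other points to $t$. For $i\leq m$, let
\[
E_i\coloneqq\bigcap\{w^\circ:w\in K\cup M\text{ and }x_i\text{ fails at }f(w)\}\in S.
\]
For $w\in\ua q$, the image of $\ua w\cap(K\cup M)$ under $f$ is $\ua f(w)$ if $w\neq q$, and $N\sm\{z\}$ if $w=q$. Together with Lemma \ref{Lem:pattern}(ii), this shows that $w\in E_i$ iff $x_i$ holds at $f(w)$. By Lemma \ref{Lem:pattern}(i), the point $q$ is the only member of $\ua q$ outside $\varphi(E_1,\dots,E_m)$.
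\end{proof}

Let $W\in S$ be such that $q\in\wit(W)$. We go through the points $y\in X_n$ one at a time, replacing $W$ with $y^\circ\to W$ if $q\nleq y$, and with $(y^\circ\to W)\to W$ if $q\leq y$. The resulting set belongs to $S$. By (\ref{Eq:wit}), its witnesses are those witnesses $w$ of the original set for which $\ua w\cap X_n=\ua q\cap X_n$.

Now, $\ua q\cap X_n$ is a proper subset of $X_n$ that includes a whole block. Since $P$ has no least element, only the points of $X_{n+1}$ have this property. Since $\tau$ is injective, it follows that $q$ is the only witness left. Hence $q^\circ\in S$.
\end{proof}

This completes the proof of Theorem \ref{Thm:classification}.

\begin{Corollary}\label{Cor:pspace}
The problem of determining whether a finite set of formulas containing $x\land y$ and $x\to y$ is locally finite is \textup{PSPACE}-complete.
\end{Corollary}

\begin{proof}
Provability in $\IPC$ is PSPACE-complete \cite{St79}. To test whether $\varphi$ is tame, run through the sets $\Delta$ of its subformulas that contain $\varphi$. Whenever (\ref{Eq:trace}) is not a theorem, compute the corresponding shadow and test (\ref{Eq:anchored}). This takes polynomial space.

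For hardness, consider a formula $\psi$ in which $x$ and $y$ do not occur, and let $C\coloneqq\{x\land y,\,x\to y,\,\psi\lor(x\lor y)\}$. If $\psi$ is a theorem, the last connective is equivalent to $1$ and $C$ is locally finite. Otherwise, some prime theory contains $x,y$ and omits $\psi$. Then the last connective has a shadow equivalent to $x\lor y$, and $C$ is not locally finite.
\end{proof}

\section{The finite model property}\label{Sec:fmp}

We first adapt the two classical filtration arguments to arbitrary fragments.

\begin{Proposition}\label{Prop:filtration}
Let $C$ be locally finite. The logic $\IPC+\Gamma$ has the finite model property in each of the following cases:
\begin{romanlist}
\item $C$ contains $x\land y$ and $x\to y$, and every disjunction that occurs negatively in a member of $\Gamma$ belongs to $\Fm(C)$;
\item $C$ contains $x\land y$ and $x\lor y$, each member of $\Gamma$ has the form $\bigvee_i(\alpha_i\to\beta_i)$, and every implication that occurs negatively in some $\alpha_i$ or positively in some $\beta_i$ belongs to $\Fm(C)$.
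\end{romanlist}
\end{Proposition}

\begin{proof}
Let $\psi$ be a nontheorem. It is refuted by an assignment in a subdirectly irreducible Heyting algebra $\A$ that validates $\Gamma$. The values of the subformulas of $\psi$ generate a finite $C$-subreduct $S$. In case (i), we make $S$ into a Heyting algebra by taking as the join of $a$ and $b$ the least element of $S$ above $a\lor b$. In case (ii), we do so by taking as their implication the greatest element of $S$ below $a\to b$. The new operation agrees with the old one whenever the value of the latter is in $S$. Therefore, $S$ refutes $\psi$.

It remains to show that $S$ validates each $\gamma\in\Gamma$. Fix an assignment in $S$, and write $\theta^S$ and $\theta^{\A}$ for the values of a formula $\theta$ in the two algebras. We claim that
\begin{equation}\label{Eq:polarity}
\theta^{\A}\leq\theta^S\text{ if $\theta$ occurs positively in $\gamma$,}\qquad\theta^S\leq\theta^{\A}\text{ if $\theta$ occurs negatively in $\gamma$,}
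\end{equation}
where in case (ii) we only consider occurrences inside some $\alpha_i$ or $\beta_i$. The proof is by induction on $\theta$. For the operations common to the two algebras, the inductive step follows from monotonicity and antitonicity.

In case (i), let $\theta=\theta_1\lor\theta_2$. If it occurs positively, then $\theta^{\A}\leq\theta_1^S\lor\theta_2^S\leq\theta^S$. If it occurs negatively, then $\theta^{\A}$ belongs to $S$ and lies above $\theta_1^S\lor\theta_2^S$, whence $\theta^S\leq\theta^{\A}$. This proves (\ref{Eq:polarity}), and we obtain $1=\gamma^{\A}\leq\gamma^S$.

In case (ii), let $\theta=\theta_1\to\theta_2$. If it occurs negatively, then $\theta^S\leq\theta_1^S\to\theta_2^S\leq\theta^{\A}$. If it occurs positively, then $\theta^{\A}$ belongs to $S$ and lies below $\theta_1^S\to\theta_2^S$, whence $\theta^{\A}\leq\theta^S$. This proves (\ref{Eq:polarity}). As $1$ is join irreducible in $\A$, there is an $i$ with $\alpha_i^{\A}\leq\beta_i^{\A}$. Then $\alpha_i^S\leq\beta_i^S$, and so $\gamma^S=1$.
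\end{proof}

Together with Theorem \ref{Thm:classification}, the first case gives the following.

\begin{Corollary}\label{Cor:tame-fmp}
If only finitely many disjunctions occur negatively in the members of $\Gamma$ and all of them are tame, then $\IPC+\Gamma$ has the finite model property.
\end{Corollary}

\begin{Example}
The corollary applies to any set of formulas without disjunction, enlarged by finitely many formulas in one variable. This recovers results of \cite{Mc68,So77,Za97}. The second case of Proposition \ref{Prop:filtration} recovers Gabbay's theorem \cite{Ga70} on the Kreisel--Putnam axiom
\[
(\lnot x\to y\lor z)\to(\lnot x\to y)\lor(\lnot x\to z).
\]
Indeed, each shadow of $\lnot x\to y$ is equivalent to $y$ or to $1$, so $\{x\land y,\,x\lor y,\,\lnot x,\,\lnot x\to y\}$ is locally finite by Corollary \ref{Cor:adding}. \qed
\end{Example}

We now show that tameness marks the exact limit of McKay's theorem.

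\begin{Theorem}\label{Thm:McKay}
Let $C$ be a finite set of formulas that contains $x\land y$ and $x\to y$ and is closed under subformulas. Then $\IPC+\Gamma$ has the finite model property for every $\Gamma\subseteq\Fm(C)$ iff all the members of $C$ are tame.
\end{Theorem}

\begin{proof}
As $C$ is closed under subformulas, so is $\Fm(C)$. Hence the implication from right to left follows from Theorem \ref{Thm:classification} and Proposition \ref{Prop:filtration}(i).

For the converse, suppose that $\varphi\in C$ is not tame. Let $X$ be its tower, with $M$ and $B$ as in Section \ref{Sec:classification}. We extend $X$ to a poset $Y$. For each $b\in B$, we add a maximal point $m_b$ and a point $y_b$ whose strict successors are $m_b$ and the members of $\ua b$. Then we add a root $r$. Thus $X$ is an upset of $Y$, the poset $Y$ has no infinite ascending chains, and $\da m_b=\{m_b,y_b,r\}$. The finite subposet
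\[
F\coloneqq B\cup\{m_b,y_b:b\in B\}\cup\{r\}
\]
has the same maximal points as $Y$.

Take a variable $x_U$ for each $U\in\Up(F)$, and write $x_\ast$ for $x_{F\sm\{r\}}$. Let $\delta$ be the conjunction of $x_\emptyset\leftrightarrow 0$ and of all the formulas
\[
x_{U\cap V}\leftrightarrow(x_U\land x_V)\qquad\text{and}\qquad x_{U\to V}\leftrightarrow(x_U\to x_V).
\]
The map $U\mapsto Y\sm\da(F\sm U)$ from $\Up(F)$ to $\Up(Y)$ preserves $\cap$ and $\emptyset$. It leaves sets of witnesses unchanged, so it also preserves $\to$ by (\ref{Eq:wit}). Using it as a valuation, we see that $Y$ refutes $\delta\to x_\ast$.

\begin{Claim}\label{Claim:rigid}
Suppose that a valuation on $Y$ makes $\delta$ true and $x_\ast$ false at a point $w$. Then the restrictions to $\ua w$ of the values of the variables $x_U$ generate an infinite $C$-subreduct of $\Up(\ua w)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
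Let $h(U)$ be the restriction to $\ua w$ of the value of $x_U$. The map $h\colon\Up(F)\to\Up(\ua w)$ preserves $\cap$, $\to$, and $\emptyset$. It sends proper upsets to proper upsets, since these are included in $F\sm\{r\}$. For $f\in F$, let $D_f$ be the nonempty antichain $\wit(h(f^\circ))$, where $f^\circ=F\sm\da f$. For all $f,g\in F$ and $d\in D_f$, we have
\begin{equation}\label{Eq:D}
d\in\da D_g\quad\Longleftrightarrow\quad f\leq g.
\end{equation}
Indeed, if $f\leq g$, then $h(g^\circ)\subseteq h(f^\circ)$, so $d\notin h(g^\circ)$. If $f\nleq g$, then $g^\circ\to f^\circ=f^\circ$ by (\ref{Eq:wit}). Applying $h$ and using (\ref{Eq:wit}) again, we obtain $D_f\subseteq h(g^\circ)$. This proves (\ref{Eq:D}). In particular, the sets $D_f$ are pairwise disjoint.

The sets $f^\circ$ with $f$ maximal have an empty intersection. Hence each maximal point of $\ua w$ belongs to some $D_g$ with $g$ maximal. Conversely, let $f$ be maximal and $d\in D_f$. A maximal point above $d$ belongs to some $D_g$, and $g=f$ by (\ref{Eq:D}). As $D_f$ is an antichain, $d$ itself is maximal. Since $F$ and $Y$ have the same finitely many maximal points, we conclude that $D_f=\{\rho(f)\}$ for a permutation $\rho$ of these points. In particular, $w$ lies below all of them, so $w=r$.

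If $f$ is maximal in $M$, more than three points of $F$ lie below $f$. By (\ref{Eq:D}), more than three points of $Y$ lie below $\rho(f)$, whence $\rho(f)\in M$. Therefore, $\rho$ permutes the points $m_b$. Consider $b\in B$ and let $\rho(m_b)=m_{b'}$. By (\ref{Eq:D}), the sets $D_{y_b}$ and $D_r$ are included in $\{y_{b'},r\}$, and $D_r\subseteq\da D_{y_b}$. Thus $D_{y_b}=\{y_{b'}\}$. Since $y_b\leq b$, the set $D_b$ contains a point above $y_{b'}$. This point is neither $y_{b'}$ nor $m_{b'}$, so it belongs to $B$.

We have shown that each of the disjoint sets $D_b$, for $b\in B$, meets $B$. Hence $D_b\cap B=\{\pi(b)\}$ for a permutation $\pi$ of $B$. As $B$ is an upset, (\ref{Eq:D}) implies that $\pi$ is order preserving. Suppose that $D_b$ contains a point $q\in X\sm B$. Then $q$ lies below a whole block of $X_0$. For each point $\pi(b')$ of this block, (\ref{Eq:D}) gives $b\leq b'$, and so $\pi(b)\leq\pi(b')$. But no point of $B$ lies below a whole block, because $P$ has no least element.

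Consequently, $D_b\cap X=\{\pi(b)\}$, that is, $h(b^\circ)\cap X=X\sm\da\pi(b)$. Intersection with $X$ is a homomorphism from $\Up(Y)$ to $\Up(X)$, so the Claim follows from Proposition \ref{Prop:tower}.
\end{proof}

Let $\Gamma$ be the set of members of $\Fm(C)$ that are valid in $\Up(Y)$. Then $\delta\to x_\ast$ is not a theorem of $\IPC+\Gamma$. Suppose that it fails in a finite algebra validating $\Gamma$. After taking a quotient, we find a tuple $\vec a$ in such an algebra at which $\delta$ has value $1$ and $x_\ast$ does not. Let $\varepsilon$ be given for $\vec a$ by Lemma \ref{Lem:presentation}. By Claim \ref{Claim:rigid}, no valuation on $Y$ makes $\varepsilon\land\delta$ true and $x_\ast$ false at the same point. So $(\varepsilon\land\delta)\to x_\ast$ belongs to $\Gamma$, although it fails at $\vec a$. This contradiction shows that $\IPC+\Gamma$ lacks the finite model property.
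\end{proof}

\section{Sahlqvist logics}

A formula is \emph{positive} (resp.\ \emph{negative}) if so are all the occurrences of variables in it. Notice that negative formulas are headless. We use the definitions of \cite[Sec.\ 4]{FM}.

\begin{Definition}
The \emph{Sahlqvist antecedents} form the closure of the variables and the negative formulas (which include $0$ and $1$) under $\land$ and $\lor$. The \emph{Sahlqvist formulas} form the closure under $\land$ and $\lor$ of the positive formulas and of the implications from a Sahlqvist antecedent to a positive formula.
\end{Definition}

Negations of Sahlqvist antecedents are included, because $0$ is positive. We call a formula $\bigvee_i(\alpha_i\to\beta_i)$
\begin{romanlist}
\item a \emph{Sahlqvist clause} if each $\alpha_i$ is a conjunction of variables and negative formulas and each $\beta_i$ is positive;
\item a \emph{dual Sahlqvist clause} if each $\alpha_i$ is positive and each $\beta_i$ is a disjunction of variables and negative formulas.
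\end{romanlist}

\begin{Theorem}\label{Thm:Sahlqvist}
Let $\Gamma$ be a finite set of Sahlqvist formulas, or a finite set of dual Sahlqvist clauses. Then $\IPC+\Gamma$ has the finite model property and is decidable.
\end{Theorem}

\begin{proof}
Every Sahlqvist formula is equivalent to a conjunction of Sahlqvist clauses. This follows from the distributive laws, $\beta\equiv 1\to\beta$, and $(\alpha\lor\alpha')\to\beta\equiv(\alpha\to\beta)\land(\alpha'\to\beta)$. A disjunction that occurs negatively in a Sahlqvist clause occurs either positively in a negative conjunct of some $\alpha_i$, or negatively in some positive $\beta_i$. In both cases it is a negative formula, hence headless and tame. So Corollary \ref{Cor:tame-fmp} applies.

Similarly, in a dual Sahlqvist clause, each implication that occurs negatively in some $\alpha_i$ or positively in some $\beta_i$ is a negative formula. By Corollary \ref{Cor:adding}, these finitely many implications form a locally finite set together with $x\land y$ and $x\lor y$. So Proposition \ref{Prop:filtration}(ii) applies.
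\end{proof}

\begin{Remark}
The first part of the proof allows nesting. It applies to the closure of the positive formulas under $\land$, $\lor$, and $\psi\mapsto(\alpha\to\psi)$, where $\alpha$ is any conjunction of variables, negative formulas, and implications from a positive formula to a variable. \qed
\end{Remark}

We turn to deductive systems. A \emph{Sahlqvist quasiequation} has the form
\[
\Phi=\ \varphi_1\land y\leq z\ \&\ \cdots\ \&\ \varphi_m\land y\leq z\Longrightarrow y\leq z,
\]
for Sahlqvist formulas $\varphi_1,\dots,\varphi_m$ and two new variables $y,z$. Let $\widehat\Phi\coloneqq\varphi_1\lor\dots\lor\varphi_m$. We refer to \cite[Sec.\ 7]{FM} for the notion of compatibility of $\Phi$ with a protoalgebraic logic $\vdash$ and for the associated set of metarules $\mathsf{R}_\vdash(\Phi)$. We only need the following results of \cite[Secs.\ 4 and 7]{FM}.
\begin{enumerate}[\normalfont (a)]
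\item There is a first order sentence $\tr(\Phi)$ that holds in a poset $X$ iff $\Up(X)$ validates $\widehat\Phi$.
\item A protoalgebraic logic $\vdash$ with which $\Phi$ is compatible validates $\mathsf{R}_\vdash(\Phi)$ iff, on every algebra, the poset of meet irreducible deductive filters of $\vdash$ satisfies $\tr(\Phi)$.
\item An axiomatic extension $\vdash$ of $\IPC$ is protoalgebraic, every $\Phi$ is compatible with it, and it validates $\mathsf{R}_\vdash(\Phi)$ iff $\widehat\Phi$ is one of its theorems.
\end{enumerate}

\begin{Corollary}\label{Cor:metarules}
For Sahlqvist quasiequations $\Phi_1,\dots,\Phi_n,\Psi$, the following conditions are equivalent, and it is decidable whether they hold:
\begin{romanlist}
\item if these quasiequations are compatible with a protoalgebraic logic $\vdash$ that validates $\mathsf{R}_\vdash(\Phi_1),\dots,\mathsf{R}_\vdash(\Phi_n)$, then $\vdash$ validates $\mathsf{R}_\vdash(\Psi)$;
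\item every poset that satisfies $\tr(\Phi_1),\dots,\tr(\Phi_n)$ satisfies $\tr(\Psi)$;
\item every finite poset that satisfies $\tr(\Phi_1),\dots,\tr(\Phi_n)$ satisfies $\tr(\Psi)$;
\item $\widehat\Psi$ is a theorem of $\IPC+\{\widehat\Phi_1,\dots,\widehat\Phi_n\}$.
\end{romanlist}
\end{Corollary}

\begin{proof}
The implications (iv)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(iv) follow from (a), (b), and (c), respectively. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows from (a) and Theorem \ref{Thm:Sahlqvist}. To decide these conditions, search simultaneously for a derivation as in (iv) and for a counterexample to (iii).
\end{proof}

We conclude by showing that the two kinds of clauses cannot be merged. Take variables $a_1,\dots,a_4,p_1,p_2,q_1,q_2$, and let
\begin{align*}
d_i&\coloneqq\textstyle\bigvee_{j\neq i}a_j,\qquad\qquad\psi\coloneqq\bigvee_{i\leq 4}\lnot(a_i\land\lnot d_i),\\
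\nu&\coloneqq((q_1\lor q_2)\to(p_1\lor p_2))\to(q_1\lor q_2),\\
\sigma&\coloneqq\textstyle(\nu\to\bigvee_{i\leq 4}\lnot\lnot d_i)\lor((\lnot a_1\land p_1)\to q_1)\lor((\lnot a_1\land p_2)\to q_2)\lor\psi.
\end{align*}
In $\sigma$, the variables $a_i$ and $p_i$ occur as in a Sahlqvist clause, and the variables $q_i$ occur as in a dual one.

\begin{Theorem}\label{Thm:mixed}
The logic $\IPC+\{\sigma\}$ lacks the finite model property.
\end{Theorem}

\begin{proof}
We first show that $\psi$ is not a theorem. Start with an antichain of four points. At each stage, for all incomparable $u,v$ such that some maximal point lies above neither, add a point whose set of strict successors is $\ua u\cup\ua v$. After $\omega$ stages, add a root $r$. In the resulting poset, $r$ is the only point below all four maximal points, and $\psi$ can be refuted at $r$.

Suppose that a valuation on this poset refutes $\sigma$ at some point. As $\psi$ fails there, the maximal points can be listed as $m_1,\dots,m_4$ so that $m_i$ satisfies $a_i\land\lnot d_i$. As the first disjunct fails, some point satisfies $\nu$ and refutes each $\lnot\lnot d_i$. This point lies below each $m_i$, so it is $r$. Hence $\nu$ holds everywhere. As the other two disjuncts fail, for $j=1,2$ there is a point $u_j\nleq m_1$ that satisfies $p_j$ and refutes $q_j$. Let $z$ be the smaller of $u_1,u_2$ if they are comparable, and a point added for this pair otherwise. Then $z$ refutes $q_1\lor q_2$ and all its strict successors satisfy $p_1\lor p_2$. So $\nu$ fails at $z$, a contradiction. Thus the poset validates $\sigma$.

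Now suppose that a finite poset $X$ validates $\sigma$ and refutes $\psi$. Then some $w\in X$ lies below four distinct maximal points $m_1,\dots,m_4$. Let $D\coloneqq\ua w\sm\da m_1$. Given incomparable $u,v\in D$, consider the valuation
\[
a_i\mapsto\{m_i\},\qquad p_1\mapsto\ua u,\qquad p_2\mapsto\ua v,\qquad q_1\mapsto u^\circ,\qquad q_2\mapsto v^\circ.
\]
All the disjuncts of $\sigma$ other than the first fail at $w$, and so does $\bigvee_i\lnot\lnot d_i$. Therefore, $\nu$ fails at $w$. Let $z\geq w$ be a witness of $\nu$. By (\ref{Eq:wit}), it is a witness of $q_1\lor q_2$ that satisfies $(q_1\lor q_2)\to(p_1\lor p_2)$. Hence $z\leq u,v$ and the set of strict successors of $z$ is $\ua u\cup\ua v$. In particular, $z\in D$. We denote such a point by $u\ast v$.

If $\{u,v,y\}$ is a three-element antichain in $D$, then so is $\{u\ast v,u\ast y,v\ast y\}$, and the latter generates a strictly larger upset. Starting from $\{m_2,m_3,m_4\}$, we obtain infinitely many upsets, which contradicts the finiteness of $X$.
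\end{proof}

\end{document}
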